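\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,esint,a4}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\V}{\mathcal V}
\newcommand{\dx}{\,\mathrm dx}
\newcommand{\dt}{\,\mathrm dt}
\newcommand{\dz}{\,\mathrm dz}
\newcommand{\pb}{\partial_{\mathrm{par}}}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Local boundedness without iteration for\\
parabolic $p,q$-problems with degenerate coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
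We give a short proof of the local sup-estimate of Giannetti, Passarelli di
Napoli and Scheven for subsolutions of
\[
  \partial_tu-\dive\A(x,t,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
\]
where $\A$ has $p,q$-growth with degenerate and unbounded coefficients. The
hypotheses and the exponents in the estimate are unchanged. We test on one
cylinder with $(u-\ell\psi)_+$, where $\psi$ blows up at its parabolic
boundary, and integrate one differential inequality in the level $\ell$. This
replaces both the iteration over radii in the Caccioppoli inequality and the
De Giorgi iteration. The same estimate yields their second result, the
existence of locally bounded variational solutions, for a larger range of $q$.
\end{abstract}

\section{Introduction}

This note concerns upper bounds for subsolutions of
\begin{equation}\label{eq}
  \partial_tu-\dive\A(x,t,Du)=0\qquad\text{in }\Omega_T=\Omega\times(0,T),
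\end{equation}
with $\Omega\subset\R^n$ open and bounded, $n\ge2$ and $T>0$. We fix
$2\le p\le q$ and $\mu\in[0,1]$, and require of the Carath\'eodory field $\A$
that
\begin{align}
  |\A(x,t,\xi)|&\le b(x,t)(\mu^2+|\xi|^2)^{\frac{q-1}2},\label{growth}\\
  \langle\A(x,t,\xi),\xi\rangle&\ge a(x,t)(\mu^2+|\xi|^2)^{\frac{p-2}2}|\xi|^2
  \label{ell}
\end{align}
for a.e.\ $(x,t)$ and all $\xi\in\R^n$. About the coefficients $a,b\ge0$ we
only know that
\begin{equation}\label{summ}
  a^{-1}\in L^\alpha(\Omega_T),\qquad b\in L^\beta(\Omega_T),\qquad
  \alpha,\beta\in(1,\infty].
\end{equation}

For linear elliptic equations, boundedness under integrability conditions of
this kind goes back to Trudinger \cite{Tru}, whose condition was improved by
Bella and Sch\"affner \cite{BS}. The theory of $p,q$-growth originates in the
work of Marcellini \cite{Mar}, and Cupini, Marcellini and Mascolo \cite{CMM}
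treated the two features together. In the parabolic case with non-degenerate
coefficients, local boundedness was proved by Singer \cite{Sin} for variational
solutions, and by Kim and Oh \cite{KO} for weak solutions of double phase
equations.

The setting \eqref{growth}--\eqref{summ} was first studied by Giannetti,
Passarelli di Napoli and Scheven \cite{GPS}. With the notation
\[
  p_\alpha:=\frac{p\alpha}{\alpha+1},\qquad
  q_\beta:=q\beta'=\frac{q\beta}{\beta-1},\qquad
  m:=\frac{p_\alpha(n+2)}n,
\]
their gap condition is
\begin{equation}\label{gap}
  p\le q<\frac{p_\alpha}{\beta'}+\frac2{n+2}.
\end{equation}
Our purpose is to give simpler proofs of the two theorems of \cite{GPS}, which
we state in the next two subsections.

\subsection{The local estimate for subsolutions}

\begin{defn}
We call $u\in L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega))\cap C_w([0,T];L^2(\Omega))$
a \emph{weak subsolution} of \eqref{eq} if
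\begin{equation}\label{weak}
  \int_{\Omega_T}\big(-u\,\partial_t\varphi
  +\langle\A(x,t,Du),D\varphi\rangle\big)\dz\le0
  \qquad\text{for all }0\le\varphi\in C_0^\infty(\Omega_T).
\end{equation}
\end{defn}

\begin{thm}[{\cite[Theorem 1.2]{GPS}}]\label{thm:main}
Suppose that \eqref{growth}--\eqref{gap} hold, let $u$ be a weak subsolution of
\eqref{eq}, and put $P:=\frac p{p+1-q}$. If
$Q=Q_{2\rho,2\sigma}(z_o)\subset\Omega_T$ has positive distance from
$\pb\Omega_T$ and $\frac12Q:=Q_{\rho,\sigma}(z_o)$, then
\begin{equation}\label{main}
  \esssup_{\frac12Q}u\le \mathrm C_{a,b}\max\bigg\{
  \Big(\frac\sigma{\rho^P}\Big)^{\vartheta_1}
  \frac{X^{\vartheta_3}}{\rho^{(q-p)\vartheta_2}},\
  X^{\frac1m},\ \Big(\frac{\rho^P}\sigma\Big)^{\frac1{P-2}},\ \rho\bigg\},
  \qquad X:=\fint_Qu_+^m\dz.
\end{equation}
The exponents $\vartheta_1,\vartheta_2,\vartheta_3>0$ are determined by
$n,p,q,\alpha,\beta$. The constant $\mathrm C_{a,b}$ is determined by these
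numbers and by the averaged norms $(\fint_Qa^{-\alpha})^{1/\alpha}$ and
$(\fint_Qb^\beta)^{1/\beta}$.
\end{thm}

\begin{rem}
We have $\frac1{P-2}=\frac{p+1-q}{p-2+2(q-p)}$, which is how this exponent is
written in \cite{GPS}. For $p=q=2$, the third entry of the maximum is to be
read as $0$ if $\sigma\ge\rho^2$ and as $+\infty$ otherwise. Our exponents
$\vartheta_i$, given in \eqref{thetas}, are those found in \cite{GPS}.
\end{rem}

The proof in \cite{GPS} truncates at constant levels and localizes with cut-off
functions. It needs an iteration over radii to absorb the gradient terms in
the Caccioppoli inequality. A De Giorgi iteration over levels and cylinders
follows, in which five terms have to be balanced.

We put the localization into the level instead. Condition \eqref{gap} says
that a certain exponent $\gamma$ is smaller than $m$. For this reason there is
a function $\psi$ which blows up on $\pb Q$ and satisfies
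$|D\psi|^\gamma+|\partial_t\psi|^\gamma\lesssim\psi^m$. The test function
$(u-\ell\psi)_+$ needs no cut-off, so that the gradient terms are absorbed
pointwise. All remaining errors are controlled by the integral of $\psi^m$
over $\{u>\ell\psi\}$, and this integral is $-F'(\ell)$ for
\[
  F(\ell)=\int_Q(u-\ell\psi)_+\,\psi^{m-1}\dz.
\]
One application of the Sobolev inequality gives $-F'\gtrsim F^{1-\delta}$ with
$\delta>0$, so $F$ vanishes at a finite level. The complete proof consists of
Lemma~\ref{lem:young} and Section~\ref{sec:sup}. Apart from basic real
analysis, it uses only the Gagliardo--Nirenberg inequality.

Several of these ideas are classical. Differential inequalities in the level
are a standard route to global bounds \cite[Chapter 2, Lemma 5.1]{LU}, and
Tilli \cite{Til} used a differential inequality in place of iteration in the
interior theory of linear elliptic equations. Barriers that blow up at the
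boundary go back to Keller \cite{Kel} and Osserman \cite{Oss}. Truncations
along non-constant barriers appear, inside a De Giorgi iteration, in
\cite{CCV}. What we add is the matching of the blow-up rate with the weight
$\psi^m$, which lets the global argument prove the local estimate.

\subsection{Locally bounded variational solutions}

The second result is about the problem
\begin{equation}\label{CD}
  \partial_tu-\dive D_\xi f(x,t,Du)=0\ \text{ in }\Omega_T,\qquad
  u=g\ \text{ on }\pb\Omega_T.
\end{equation}
Here $f$ is measurable in $(x,t)$, convex and $C^1$ in $\xi$, and
\begin{equation}\label{f}
  0\le f\le b\,(\mu^2+|\xi|^2)^{\frac q2},\qquad
  \langle D_\xi f,\xi\rangle\ge a\,(\mu^2+|\xi|^2)^{\frac{p-2}2}|\xi|^2.
\end{equation}
The datum satisfies
\begin{equation}\label{g}
  g\in L^{q_\beta}(0,T;W^{1,q_\beta}(\Omega))\cap L^\infty(0,T;L^2(\Omega)),
  \qquad\partial_tg\in L^{p_\alpha'}(0,T;W^{-1,p_\alpha'}(\Omega)).
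\end{equation}
In particular $g$ has a representative in $C_w([0,T];L^2(\Omega))$, which we
use. We take the notion of solution from \cite{GPS}; it descends from
\cite{LT,BDM}.

\begin{defn}
A function $u\in g+L^{p_\alpha}(0,T;W_0^{1,p_\alpha}(\Omega))$ with
$u\in C_w([0,T];L^2(\Omega))$ and $u(0)=g(0)$ is a \emph{variational solution}
of \eqref{CD} if
\begin{equation}\label{var}
\begin{split}
  \int_{\Omega_\tau}f(x,t,Du)\dz&\le\int_{\Omega_\tau}f(x,t,Dv)\dz
  +\int_0^\tau\langle\partial_tv,v-u\rangle\dt\\
  &\quad-\tfrac12\|(v-u)(\tau)\|_{L^2}^2+\tfrac12\|(v-g)(0)\|_{L^2}^2
\end{split}
\end{equation}
for all $\tau\in(0,T]$ and all
$v\in g+L^{q_\beta}(0,T;W^{1,q_\beta}_0(\Omega))$ with
$\partial_tv\in L^{p_\alpha'}(0,T;W^{-1,p_\alpha'}(\Omega))$.
\end{defn}

\begin{thm}\label{thm:exist}
Suppose that \eqref{summ}, \eqref{f} and \eqref{g} hold and that $q_\beta<m$.
Then \eqref{CD} has a variational solution $u$ such that
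$\esssup_K|u|\le C_KM^\vartheta$ for every compact
$K\subset\Omega\times(0,T]$, where
\[
  M:=1+\|\partial_tg\|^{p'}_{L^{p_\alpha'}W^{-1,p_\alpha'}}
  +\|g\|^p_{L^{p_\alpha}W^{1,p_\alpha}}+\|Dg\|^q_{L^{q_\beta}}
  +\|g\|^2_{L^\infty L^2}.
\]
Here $\vartheta=\vartheta(n,p,q,\alpha,\beta)>0$, while $C_K$ also depends on
$\|a^{-1}\|_{L^\alpha}$, $\|b\|_{L^\beta}$, $\operatorname{diam}\Omega$,
$|\Omega_T|$ and $\dist(K,\pb\Omega_T)$.
\end{thm}

This contains \cite[Theorem 1.5]{GPS}, as we check in Remark~\ref{rem:comp}.
For $\alpha=\beta=\infty$ the range $q<p+\frac2{n+2}$ of that theorem becomes
$q<p\frac{n+2}n$. This is the range of \cite{Sin} without its endpoint, which
we do not reach. The proof in Section~\ref{sec:exist} follows the
approximation scheme of \cite{BDM,GPS}. We choose approximating integrands
that obey the same structure condition uniformly, so that no perturbed version
of the sup-estimate is needed.

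\section{Preliminaries}

\subsection{Notation}

We write $z=(x,t)$, $Q_{\rho,\sigma}(z_o):=B_\rho(x_o)\times(t_o-\sigma,t_o)$
and $\pb\Omega_T:=(\overline\Omega\times\{0\})\cup(\partial\Omega\times(0,T])$.
The symbol $C_w$ indicates weak continuity in time, $\chi_E$ is the indicator
function of $E$, and $r'$ is the exponent conjugate to $r$. Infinite values of
$\alpha,\beta$ are interpreted in the usual way. Once a cylinder $Q$ is fixed,
$\|w\|_r:=(\fint_Q|w|^r\dz)^{1/r}$ denotes the averaged norm.

\subsection{The parabolic embedding}

The Gagliardo--Nirenberg inequality, integrated in time, reads as follows; see
\cite[Chapter I, Proposition 3.1]{DiB}. Note that $p_\alpha>1$.

\begin{lem}\label{lem:sob}
If $B\subset\R^n$ is a ball, $I$ is an interval and
$v\in L^\infty(I;L^2(B))\cap L^{p_\alpha}(I;W^{1,p_\alpha}_0(B))$, then
\[
  \int_{B\times I}|v|^m\dz\le c(n,p_\alpha)
  \Big(\esssup_I\int_Bv^2\dx\Big)^{\frac{p_\alpha}n}
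  \int_{B\times I}|Dv|^{p_\alpha}\dz.
\]
\end{lem}

Multiplying by a cut-off function in space, we obtain for any ball
$B\Subset\Omega$ that
\begin{equation}\label{locsob}
  \int_{B\times(0,T)}|u|^m\dz\le c\big(n,p_\alpha,\dist(B,\partial\Omega)\big)\,
  \|u\|_{L^\infty L^2}^{2p_\alpha/n}\,
  \|u\|_{L^{p_\alpha}W^{1,p_\alpha}}^{p_\alpha}.
\end{equation}

\subsection{A pointwise inequality}

The sup-estimate will be derived from the condition
\begin{equation}\label{coer}
  \langle\A(z,\xi),\xi-\zeta\rangle\ge\lambda(z)|\xi-\zeta|^p-h(z)(1+|\zeta|)^P
  \qquad\text{for a.e.\ }z\text{ and all }\xi,\zeta\in\R^n,
\end{equation}
where $\lambda,h\ge0$ and
\begin{equation}\label{expo}
  \lambda^{-1}\in L^\alpha(\Omega_T),\qquad h\in L^s(\Omega_T),\qquad
  s\in(1,\infty],\qquad P\ge p,\qquad\gamma:=Ps'<m.
\end{equation}

\begin{lem}\label{lem:young}
Assumptions \eqref{growth}--\eqref{gap} imply \eqref{coer} and \eqref{expo}
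with
\[
  P=\frac p{p+1-q},\qquad\frac1s=\frac{P-1}\alpha+\frac P\beta,\qquad
  \lambda=2^{-p}a,\qquad h=c(p,q)\,a^{1-P}b^P.
\]
Moreover $P\ge q$, $\gamma\ge q_\beta$, and
$\|h\|_s\le c\|a^{-1}\|_\alpha^{P-1}\|b\|_\beta^P$ on every cylinder.
\end{lem}

\begin{proof}
By \eqref{gap} we have $0\le q-p<1$, and $P\ge q$ because
$p-q(p+1-q)=(q-p)(q-1)$. Using $P'=\frac p{q-1}$ and then \eqref{gap}, we find
\[
  \frac1P\Big(1-\frac1s\Big)=\frac1{\beta'}-\frac{q-1}{p_\alpha}>\frac1m.
\]
Thus $s>1$ and $\gamma<m$. Since $s\le\beta$, also $\gamma\ge q_\beta$. The
bound for $h$ is H\"older's inequality.

By \eqref{growth}, \eqref{ell} and Young's inequality with exponents $P'$ and
$P$,
\begin{align*}
  \langle\A(z,\xi),\xi-\zeta\rangle
  &\ge a|\xi|^p-b(1+|\xi|)^{q-1}|\zeta|\\
  &\ge a|\xi|^p-2^{-p}a(1+|\xi|)^p-c\,a^{1-P}b^P|\zeta|^P\\
  &\ge2^{-p}a|\xi-\zeta|^p-\tfrac12a(1+|\zeta|^p)-c\,a^{1-P}b^P|\zeta|^P.
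\end{align*}
Taking $|\xi|=1$ in \eqref{growth} and \eqref{ell} shows that $a\le cb$. Hence
$a\le c\,a^{1-P}b^P$, and \eqref{coer} follows.
\end{proof}

\section{Upper bounds for weak subsolutions}\label{sec:sup}

In this section we assume \eqref{coer} and \eqref{expo}. The function $u$
satisfies \eqref{weak} and, for some $r\in[p_\alpha,\gamma]$,
\begin{equation}\label{class}
  u\in L^\infty(0,T;L^2(\Omega))\cap L^r(0,T;W^{1,r}(\Omega)),\qquad
  G:=\A(\cdot,Du)\in L^{r'}(\Omega_T,\R^n).
\end{equation}
We fix $Q=B\times I=Q_{2\rho,2\sigma}(z_o)\subset\Omega_T$ at positive distance
from $\pb\Omega_T$, and define on $Q$ the barrier
\[
  \psi(x,t):=\Big(\min\Big\{1-\frac{|x-x_o|}{2\rho},\,
  1-\frac{t_o-t}{2\sigma}\Big\}\Big)^{-\nu},\qquad\nu:=\frac\gamma{m-\gamma}.
\]
It is locally Lipschitz and tends to $+\infty$ at the lateral boundary and at
the bottom of $Q$. Since $\frac{\nu+1}\nu=\frac m\gamma$, we have
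\begin{equation}\label{psi}
  \psi\ge1\ \text{ and }\
  \rho|D\psi|+\sigma|\partial_t\psi|\le\nu\,\psi^{m/\gamma}\ \text{ a.e.\ in }Q,
  \qquad\psi\le2^\nu\ \text{ in }\tfrac12Q.
\end{equation}

\subsection{An energy inequality above the barrier}

The sets $\{u=\ell\psi\}$, $\ell>0$, are disjoint. So the next lemma applies
to all but countably many levels.

\begin{lem}\label{lem:energy}
Let $\ell>0$ satisfy $|\{u=\ell\psi\}|=0$, and put $E:=Q\cap\{u>\ell\psi\}$ and
$v:=(u-\ell\psi)_+$. Then $v\in L^r(I;W^{1,r}_0(B))$ with
$Dv=\chi_E(Du-\ell D\psi)$, and for a.e.\ $\tau\in I$,
\begin{equation}\label{energy}
  \frac12\int_Bv^2(x,\tau)\dx+\int_{Q\cap\{t<\tau\}}\langle G,Dv\rangle\dz
  \le\ell\int_Qv\,|\partial_t\psi|\dz.
\end{equation}
\end{lem}

\begin{proof}
Let $u_j$ and $G_j$ be the space-time convolutions of $u$ and $G$ with
mollifiers $0\le\phi_j\in C_0^\infty(B_{1/j}(0)\times(0,1/j))$. These only
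involve earlier times, so that $t_o=T$ is allowed. For large $j$ they are
smooth on $\overline Q$, and \eqref{weak} gives $\partial_tu_j\le\dive G_j$
there. As $u_j$ is bounded, $v_j:=(u_j-\ell\psi)_+$ is Lipschitz and vanishes
near the lateral boundary and the bottom of $Q$. We multiply the inequality by
$v_j$, use
$v_j\partial_tu_j=\frac12\partial_tv_j^2+\ell v_j\partial_t\psi$, and integrate
over $Q\cap\{t<\tau\}$. This gives \eqref{energy} for $v_j$ and $G_j$.

By \eqref{locsob} and \eqref{class}, along a subsequence $u_j$, $Du_j$, $G_j$
converge a.e.\ in $Q$ to $u$, $Du$, $G$, with majorants in $L^m$, $L^r$,
$L^{r'}$ respectively. In particular $\chi_{\{v_j>0\}}\to\chi_E$ a.e. On
$\{v_j>0\}$ we have $\psi\le u_j/\ell$. Hence, by \eqref{psi}, the functions
$\chi_{\{v_j>0\}}(|D\psi|+|\partial_t\psi|)$ have a majorant in $L^\gamma$.
Since $\max\{2,r\}\le\gamma<m$, dominated convergence yields
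\[
  v_j\to v\ \text{ in }L^m,\qquad
  Dv_j\to\chi_E(Du-\ell D\psi)\ \text{ in }L^r,\qquad
  v_j\partial_t\psi\to v\,\partial_t\psi\ \text{ in }L^1.
\]
All assertions follow, with Fatou's lemma for the first term of
\eqref{energy}.
\end{proof}

\subsection{The sup-estimate}

Let $X:=\fint_Qu_+^m\dz$, which is finite by \eqref{locsob}. We define $\kappa$
and $N$ by
\[
  1+\kappa:=\frac P\gamma\Big(\frac{p_\alpha}n+\frac{p_\alpha}p\Big)
  =\frac m\gamma\cdot\frac Pp\cdot\frac{n+p}{n+2}>1,\qquad
  N:=(m-\gamma)(1+\kappa)>0.
\]
Constants $C$ below depend only on $n,p,\alpha,P,s$ and on upper bounds for
$\|\lambda^{-1}\|_\alpha$ and $\|h\|_s$.

\begin{prop}\label{prop}
There is such a constant $C_*$ for which $u\le2k\psi$ a.e.\ in $Q$ whenever
\begin{equation}\label{k}
  k\ge\rho,\qquad k^m\ge X,\qquad
  \frac{k^2}\sigma\le\Big(\frac k\rho\Big)^P,\qquad
  k^N\ge C_*\Big(\frac\sigma{\rho^P}\Big)^{\frac{p_\alpha}n}
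  \rho^{-\frac{(P-p)p_\alpha}p}X^\kappa.
\end{equation}
\end{prop}

\begin{proof}
For $\ell\ge k$ we set
\[
  y(\ell):=\fint_Q\chi_{\{u>\ell\psi\}}\,\psi^m\dz,\qquad
  F(\ell):=\fint_Q(u-\ell\psi)_+\,\psi^{m-1}\dz
  =\int_\ell^\infty y(\ell')\,\mathrm d\ell',
\]
where the last identity is Fubini's theorem. Since $\psi<u/k$ on
$\{u>k\psi\}$,
\begin{equation}\label{start}
  y(\ell)\le k^{-m}X\le1\qquad\text{and}\qquad F(k)\le k^{1-m}X.
\end{equation}
So $F$ is Lipschitz and $F'=-y$ a.e. We have to show that $F(2k)=0$.

\smallskip
\emph{Step 1: Energy bound.}
Take $\ell\in[k,2k]$, $E$ and $v$ as in Lemma~\ref{lem:energy}, and write
\[
  y:=y(\ell),\qquad W:=\Big(\frac k\rho\Big)^Py^{P/\gamma},\qquad
  S:=\esssup_I\fint_Bv^2\dx<\infty.
\]
Condition \eqref{coer} with $\xi=Du$ and $\zeta=\ell D\psi$ gives
\[
  \langle G,Dv\rangle\ge\lambda|Dv|^p-\chi_E\,h\,(1+\ell|D\psi|)^P.
\]
By \eqref{psi} and $k\ge\rho$ we have
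$1+\ell|D\psi|\le C\frac k\rho\psi^{m/\gamma}$. As $\gamma=Ps'$, H\"older's
inequality shows that
\[
  \fint_Q\chi_E\,h\,(1+\ell|D\psi|)^P\dz\le CW.
\]
For the time term we use Young's inequality, \eqref{psi} and $\gamma\ge2$:
\[
  \ell\fint_Qv|\partial_t\psi|\dz
  \le\frac S{8\sigma}+2\sigma\ell^2\fint_Q\chi_E|\partial_t\psi|^2\dz
  \le\frac S{8\sigma}+C\frac{k^2}\sigma\,y\le\frac S{8\sigma}+CW.
\]
The last step holds by the third condition in \eqref{k} and
$y\le y^{P/\gamma}$. Dividing \eqref{energy} by $|Q|=2\sigma|B|$, we get for
a.e.\ $\tau\in I$
\[
  \frac1{4\sigma}\fint_Bv^2(x,\tau)\dx
  +\frac1{|Q|}\int_{Q\cap\{t<\tau\}}\lambda|Dv|^p\dz\le\frac S{8\sigma}+CW.
\]
Taking the supremum over $\tau$ in each term on the left, we conclude that
\begin{equation}\label{SW}
  S\le C\sigma W\qquad\text{and}\qquad
  \|Dv\|_{p_\alpha}^p\le\|\lambda^{-1}\|_\alpha\fint_Q\lambda|Dv|^p\dz\le CW.
\end{equation}

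\emph{Step 2: Differential inequality.}
Lemma~\ref{lem:sob} and \eqref{SW} give
\[
  \|v\|_m^m\le C\rho^{p_\alpha}(\sigma W)^{\frac{p_\alpha}n}W^{\frac{p_\alpha}p}
  =\Lambda\,y^{1+\kappa},\qquad
  \Lambda:=C\rho^{p_\alpha}\sigma^{\frac{p_\alpha}n}
  \Big(\frac k\rho\Big)^{\gamma(1+\kappa)}.
\]
By H\"older's inequality, $F(\ell)^m\le\|v\|_m^m\,y^{m-1}$. Therefore
\begin{equation}\label{ode}
  F^m\le\Lambda\,(-F')^{m+\kappa}\qquad\text{a.e.\ in }[k,2k].
\end{equation}
Suppose that $F(2k)>0$, and let $\delta:=\frac\kappa{m+\kappa}$. Then
$F^\delta$ is Lipschitz on $[k,2k]$, and \eqref{ode} says that
$-(F^\delta)'\ge\delta\Lambda^{-1/(m+\kappa)}$. We integrate over $[k,2k]$ and
use \eqref{start} to obtain
\[
  (\delta k)^{m+\kappa}<\Lambda F(k)^\kappa\le\Lambda\,k^{(1-m)\kappa}X^\kappa.
\]
Inserting $\Lambda$ and collecting the powers of $k$, we arrive at
\[
  k^N<C\sigma^{\frac{p_\alpha}n}\rho^{p_\alpha-\gamma(1+\kappa)}X^\kappa
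  =C\Big(\frac\sigma{\rho^P}\Big)^{\frac{p_\alpha}n}
  \rho^{-\frac{(P-p)p_\alpha}p}X^\kappa.
\]
If $C_*$ is this constant $C$, we have contradicted \eqref{k}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:young} provides \eqref{coer} and \eqref{expo}. Condition
\eqref{class} holds with $r=q_\beta$, by \eqref{growth} and
$\frac1\beta+\frac{q-1}{q_\beta}=\frac1{q_\beta'}$. Put
\begin{equation}\label{thetas}
  \vartheta_1:=\frac{p_\alpha}{nN},\qquad
  \vartheta_2:=\frac{p_\alpha}{(p+1-q)N},\qquad
  \vartheta_3:=\frac\kappa N,
\end{equation}
and let $k$ be $\max\{1,C_*^{1/N}\}$ times the maximum in \eqref{main}, which we
may assume to be finite. Since $P-p=(q-p)P$, the four entries of the maximum
give the four conditions in \eqref{k}. Proposition~\ref{prop} and \eqref{psi}
yield $u\le2^{\nu+1}k$ a.e.\ in $\frac12Q$.
\end{proof}

\section{Construction of a locally bounded variational solution}
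\label{sec:exist}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
We suppress the variable $z$ in the integrands. Constants $C$ have the
dependencies of $C_K$ except for $K$, and never depend on the index $i$.

\smallskip
\emph{Step 1: Approximation.}
Integrating \eqref{f} along rays gives $f(\xi)\ge\frac ap|\xi|^p$. For
$i\in\mathbb N$ let
\[
  f_i(\xi):=\chi_{\{b\le i\}}f(\xi)+\chi_{\{b>i\}}|\xi|^p+\tfrac1i|\xi|^q.
\]
These integrands are convex and $C^1$ in $\xi$. With
$a_0:=\min\{\frac ap,1\}$ and $b_0:=b+2$ they satisfy
\begin{equation}\label{fi}
  a_0|\xi|^p\le f_i(\xi)\le b_0(1+|\xi|)^q,\qquad
  \tfrac1i|\xi|^q\le f_i(\xi)\le(i+2)(1+|\xi|)^q.
\end{equation}
Let $\V:=L^q(0,T;W^{1,q}_0(\Omega))$. We use two standard facts; see
\cite[Chapters 2 and 3]{Lio} and \cite[Chapter III]{Sho}. First, every $w\in\V$
with $\partial_tw\in\V'$ lies in $C([0,T];L^2(\Omega))$ and satisfies
$2\int_0^\tau\langle\partial_tw,w\rangle\dt
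=\|w(\tau)\|_{L^2}^2-\|w(0)\|_{L^2}^2$. Second, if $\mathcal B:\V\to\V'$ is
bounded, continuous, monotone and coercive, then
$\partial_tw+\mathcal Bw=\Phi$, $w(0)=0$, has a solution $w\in\V$ for each
$\Phi\in\V'$.

By convexity and the second part of \eqref{fi}, this applies to
$\mathcal Bw=-\dive D_\xi f_i(Dg+Dw)$ and $\Phi=-\partial_tg$. Call the
solution $w_i$. Then $u_i:=g+w_i$ satisfies
\[
  \partial_tu_i=\dive G_i,\qquad
  G_i:=D_\xi f_i(Du_i)\in L^{q'}(\Omega_T,\R^n),\qquad u_i(0)=g(0).
\]

\emph{Step 2: Energy bounds.}
Convexity gives
$\langle G_i,\zeta\rangle+f_i(Du_i)\le\langle G_i,Dw_i\rangle+f_i(Dg+\zeta)$
for all $\zeta\in\R^n$. We take $\zeta=0$, and then maximize over $|\zeta|=R$.
With $e_i:=\langle G_i,Dw_i\rangle+b_0(1+|Dg|)^q$, this gives
\begin{equation}\label{ei}
  a_0|Du_i|^p\le e_i,\qquad R|G_i|\le e_i+b_0(1+R+|Dg|)^q\quad
  \text{for all }R>0.
\end{equation}
Testing the equation with $w_i$, we obtain for every $\tau\in(0,T]$
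\begin{align*}
  \tfrac12\|w_i(\tau)\|_{L^2}^2+\int_{\Omega_\tau}e_i\dz
  &=\int_{\Omega_\tau}b_0(1+|Dg|)^q\dz
  -\int_0^\tau\langle\partial_tg,w_i\rangle\dt\\
  &\le CM+CM^{1/p'}\|Dw_i\|_{L^{p_\alpha}(\Omega_T)}.
\end{align*}
By \eqref{ei} and H\"older's inequality,
$\|Dw_i\|_{L^{p_\alpha}}^p\le C\int_{\Omega_T}e_i\dz+CM$. The inequalities of
Young and Poincar\'e now yield
\begin{equation}\label{bound}
  \sup_{[0,T]}\|u_i(t)\|_{L^2}^2+\|u_i\|^p_{L^{p_\alpha}W^{1,p_\alpha}}
  +\int_{\Omega_T}e_i\dz\le CM.
\end{equation}

\emph{Step 3: Compactness.}
For $\varphi\in C_0^\infty(\Omega)$ and $t_1<t_2$, the equation, \eqref{ei} and
\eqref{bound} imply
\[
  \Big|\int_\Omega\big(u_i(t_2)-u_i(t_1)\big)\varphi\dx\Big|
  \le\frac{\|D\varphi\|_{L^\infty}}R
  \Big(CM+\int_{\Omega\times(t_1,t_2)}b_0(1+R+|Dg|)^q\dz\Big).
\]
Choosing first $R$ large and then $t_2-t_1$ small, we see that the functions
$t\mapsto\int_\Omega u_i(t)\varphi\dx$ are equicontinuous. We apply the
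Arzel\`a--Ascoli theorem for a countable, $L^2$-dense set of $\varphi$. In view
of \eqref{bound}, there are a subsequence and $u\in C_w([0,T];L^2(\Omega))$
such that
\begin{equation}\label{conv}
  u_i(t)\rightharpoonup u(t)\ \text{ in }L^2(\Omega)\text{ for all }t,\qquad
  w_i\rightharpoonup u-g\ \text{ in }L^{p_\alpha}(0,T;W_0^{1,p_\alpha}(\Omega)).
\end{equation}
In particular $u(0)=g(0)$.

\smallskip
\emph{Step 4: Local bound.}
By convexity, \eqref{fi} and $a_0\le1$,
\[
  \langle D_\xi f_i(\xi),\xi-\zeta\rangle\ge f_i(\xi)-f_i(\zeta)
  \ge2^{1-p}a_0|\xi-\zeta|^p-(b_0+1)(1+|\zeta|)^q.
\]
This is \eqref{coer} with $P=q$, $s=\beta$ and $\gamma=q_\beta<m$, and with
coefficients independent of $i$. Also, \eqref{class} holds for $u_i$ with
$r=q$. The same is true for $-u_i$ and the integrand $f_i(-\xi)$.

Let $\rho=\sigma=\frac14\min\{1,\dist(K,\pb\Omega_T)\}$, and consider the
cylinders $Q=Q_{2\rho,2\sigma}(x,t_o)$ with $(x,t)\in K$ and $t\le t_o\le T$.
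On each of them, \eqref{locsob} and \eqref{bound} give
$\fint_Q|u_i|^m\dz\le C_KM^{p_\alpha/n+p_\alpha/p}$. The first and third
conditions in \eqref{k} hold for all $k\ge1$. Hence \eqref{k} holds for
$k=C_KM^\vartheta$, with a larger $C_K$ and
$\vartheta:=(\frac{p_\alpha}n+\frac{p_\alpha}p)\max\{\frac1m,\frac\kappa N\}$.
Proposition~\ref{prop} shows that $|u_i|\le2^{\nu+1}k$ a.e.\ in $\frac12Q$, and
this bound passes to the weak limit $u$. Countably many of the cylinders
$\frac12Q$ cover $K\cap\Omega_T$, which proves the estimate for $u$.

\smallskip
\emph{Step 5: Variational inequality.}
Let $v$ be a comparison function as in \eqref{var}. Then $v-u_i\in\V$ and
$\partial_t(v-u_i)\in\V'$. By convexity and the equation,
\begin{align*}
  \int_{\Omega_\tau}\big(f_i(Du_i)-f_i(Dv)\big)\dz
  &\le\int_0^\tau\langle\partial_tu_i,v-u_i\rangle\dt\\
  &=\int_0^\tau\langle\partial_tv,v-u_i\rangle\dt
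  -\tfrac12\|(v-u_i)(\tau)\|_{L^2}^2+\tfrac12\|(v-g)(0)\|_{L^2}^2.
\end{align*}
We have $f_i(Dv)\to f(Dv)$ in $L^1$ by \eqref{fi} and dominated convergence.
Moreover $f_i\ge\chi_{\{b\le j\}}f$ for $i\ge j$. Weak lower semicontinuity of
nonnegative convex integrals, followed by $j\to\infty$, therefore gives
$\int_{\Omega_\tau}f(Du)\dz\le\liminf_i\int_{\Omega_\tau}f_i(Du_i)\dz$.
Together with \eqref{conv} and the weak lower semicontinuity of the $L^2$-norm,
this proves \eqref{var}.
\end{proof}

\begin{rem}\label{rem:comp}
In \cite[Theorem 1.5]{GPS} one assumes \eqref{gap} and
$g\in L^\gamma(0,T;W^{1,\gamma}(\Omega))$, with $P$ and $\gamma$ as in
Lemma~\ref{lem:young}. The bound there has
$\|Dg\|_{L^\gamma}^P+\mu^{q-1}\|Dg\|_{L^{\beta'}}$ in place of
$\|Dg\|_{L^{q_\beta}}^q$. Lemma~\ref{lem:young} gives $q_\beta\le\gamma<m$ and
$q\le P$. So Theorem~\ref{thm:exist} applies, and
$\|Dg\|_{L^{q_\beta}}^q\le C(1+\|Dg\|_{L^\gamma}^P)$.

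The remaining differences are only apparent. The norm $\|g\|_{L^\infty L^2}$
occurs in the bound of \cite{GPS} too, and taking $v=g$ in \eqref{var} shows
that it must be finite for a solution to exist. The Euclidean distance from $K$
to $\pb\Omega_T$ is bounded below in terms of the parabolic distance used
there. Finally, \eqref{f} forces $a\le cb$, whence
$|\Omega_T|^{1/\alpha+1/\beta}\le c\|a^{-1}\|_{L^\alpha}\|b\|_{L^\beta}$. For
the finite exponents $\alpha,\beta$ of that theorem, the dependence of $C_K$ on
$|\Omega_T|$ can thus be dropped.
\end{rem}

\end{document}
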